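\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\tD}{\tilde{\mathbf{D}}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Dyn}{\mathrm{Dyn}}

\begin{document}
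\title[Classification of modified quantum difference Toda systems]
{On the classification of modified quantum difference Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonin and Tsymbaliuk that a semisimple Lie
algebra of rank $n$ has at most $3^{n-1}$ modified quantum difference Toda systems, up to
automorphisms of the algebra of difference operators. We write each hamiltonian as a sum
of explicit monomials whose coefficients are traces on weight spaces. The theorem then
follows from the identity $\tr(XY)=\tr(YX)$. The argument is the same in all types and
uses neither Whittaker vectors nor fermionic formulas.
\end{abstract}
\maketitle


\section{Introduction}

In the paper~\cite{GT} of R.~Gonin and A.~Tsymbaliuk, a commutative algebra of difference
operators was attached to a semisimple Lie algebra $\g$ of rank $n$ and a pair of
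\emph{Sevostyanov triples} $(\epsilon^\pm,\n^\pm,c^\pm)$, where $\epsilon^\pm$ are two
orientations of the Dynkin diagram. These \emph{modified quantum difference Toda systems}
include the $q$-Toda lattices of~\cite{E,S2} and the type $A$ systems of~\cite{FT}.
By~\cite[Theorem 3.1]{GT}, they fall into at most $3^{n-1}$ classes under automorphisms
of the algebra of difference operators. In this paper, we deduce that theorem directly
from the definition of the hamiltonians.

The proof in~\cite{GT}, which builds on~\cite{FFJMM} and on an observation of
A.~Braverman, goes through eigenfunctions. It pairs Whittaker vectors in universal Verma
modules, obtains a recursion for the pairings from the Drinfeld Casimir element, and solves
it by a fermionic formula. It then shows that the generating functions of the pairings
diagonalize the hamiltonians, and matches the eigenbases of two systems by a Gaussian
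operator. A second proof in~\cite{GT}, limited to the classical types and $G_2$, computes
the first hamiltonian type by type and concludes by a spectral argument of P.~Etingof.
We know of no other proof of the general statement.

We compare the hamiltonians themselves, so none of these steps is needed. The essential
case is the simultaneous reversal of an edge on which $\epsilon^+$ and $\epsilon^-$ agree.
Such an edge cuts the Dynkin diagram into two parts $A$ and $B$. In suitable generators,
each coefficient of a hamiltonian is, up to a fixed factor, the trace of $E_AE_BF_AF_B$ on
a weight space, where $E_A,F_A$ (resp.\ $E_B,F_B$) are monomials in the Chevalley
generators indexed by $A$ (resp.\ $B$). The reversal exchanges $A$ and $B$, and
\begin{equation*}
  \tr(E_AE_BF_AF_B)=\tr(E_AF_A\cdot E_BF_B)=\tr(E_BF_B\cdot E_AF_A)=\tr(E_BE_AF_BF_A).
\end{equation*}

Several ingredients come from earlier work. The invariant $(\epsilon^+-\epsilon^-)/2$ is
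that of~\cite{GT}. The use of $v$-commuting variables, the reduction of the $R$-matrix to
its simple root factors, and monomial automorphisms of difference operators all appear
in~\cite[Sections 3, 5, 6]{E}; for the first two, see also~\cite{Be}. Cutting a tree and
permuting factors cyclically is the idea behind the conjugacy of Coxeter
elements~\cite[Chapter V, \S6]{B}; for Coxeter elements and cyclic words in the classical
relativistic Toda systems, see~\cite{HKKR,FM}. Our contribution is the observation that
this idea applies to the quantum hamiltonians one weight space at a time.
In a different direction, C.~Lunsford~\cite{Lu} related the $3^{n-1}$ systems to one
another in types $A$ and $C$ by cluster mutations, which are birational maps.

\medskip
Here is the plan of the paper.

$\bullet$
In Section~\ref{section basic}, we list the textbook facts on quantum groups that we use,
and recall the definition of the modified quantum difference Toda systems.

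$\bullet$
In Section~\ref{section main}, we compute all the hamiltonians
(Proposition~\ref{formula}), establish the invariance of their coefficients
(Lemma~\ref{flip}), and deduce the classification (Theorems~\ref{main},~\ref{precise}).

$\bullet$
In Appendix~\ref{appendix}, we verify the reduction of the $R$-matrix directly,
without root vectors or convex orderings.


\section{Sevostyanov triples and Toda hamiltonians}\label{section basic}


\subsection{Quantum groups}\label{quantum groups}
\

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental
weights $\omega_i$, where $i\in I=\{1,\ldots,n\}$. Let $P$ and $Q$ be the weight and root
lattices, $Q_+=\sum_i\BZ_{\geq0}\alpha_i$, and $\rho=\sum_i\omega_i$. We always write
$\beta\in Q_+$ as $\beta=\sum_i m_i\alpha_i$. The invariant form is normalized by
$(\alpha,\alpha)=2$ for short roots. Put $b_{ij}=(\alpha_i,\alpha_j)$,
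$a_{ij}=2b_{ij}/b_{ii}$, and $v_i=v^{b_{ii}/2}$. The graph $\Dyn(\g)$ has the vertex set $I$
and one edge $\{i,j\}$ whenever $b_{ij}<0$. It has no cycles, hence at most $n-1$ edges.

We work over $\sk=\BC(v^{1/\NN})$, where $(P,P)\subset\frac1\NN\BZ$. The algebra
$U=U_v(\g)$ has generators $E_i,F_i,K_\mu$ $(i\in I,\ \mu\in P)$ and relations
\begin{gather*}
  K_0=1,\quad K_\lambda K_\mu=K_{\lambda+\mu},\quad
  K_\mu E_i=v^{(\mu,\alpha_i)}E_iK_\mu,\quad K_\mu F_i=v^{-(\mu,\alpha_i)}F_iK_\mu,\\
  [E_i,F_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}},\qquad
  \sum_{r=0}^{1-a_{ij}}(-1)^r{1-a_{ij}\brack r}_{v_i}X_i^{1-a_{ij}-r}X_jX_i^r=0
  \quad (i\ne j,\ X=E,F).
\end{gather*}
Here $K_i=K_{\alpha_i}$, and the factorials and binomial coefficients are built from
$[m]_v=\frac{v^m-v^{-m}}{v-v^{-1}}$. Let $U^+,U^-,U^0$ be the subalgebras generated by the
$E_i$, the $F_i$, and the $K_\mu$, respectively, and let $U^\pm_{\pm\beta}\subset U^\pm$ be
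the weight components. A finite-dimensional module $V$ is always assumed to be the sum of
its weight spaces $V[\mu]$, $\mu\in P$, on which $K_\lambda$ acts by $v^{(\lambda,\mu)}$.

We use three standard facts.

\smallskip\noindent
(U1) Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, and the Serre relations
are defining relations for $U^\pm$, see~\cite[3.2, 33.1.3]{L}.

\smallskip\noindent
(U2) If $\beta\ne0$ and $u\in U^-_{-\beta}$ commutes with all $E_i$, then $u=0$,
see~\cite[1.2.15, 3.1.6]{L}.

\smallskip\noindent
(U3) There is a unique series $\Theta=\sum_{\beta\in Q_+}\Theta_\beta$ with
$\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$ and $\Theta_0=1\otimes1$ such that
\begin{align}
  (1\otimes E_i+E_i\otimes K_i^{-1})\,\Theta^\op
    &=\Theta^\op\,(1\otimes E_i+E_i\otimes K_i),\label{Theta E}\\
  (1\otimes F_i+F_i\otimes K_i)\,\Theta
    &=\Theta\,(1\otimes F_i+F_i\otimes K_i^{-1})\label{Theta F}
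\end{align}
for all $i$, where $\op$ exchanges the tensor factors,
see~\cite[4.1.2]{L}.\footnote{Our $\Theta$ is the bar-conjugate of the one in~\cite{L}.
It satisfies $\Theta_{\alpha_i}=(v_i-v_i^{-1})F_i\otimes E_i$, which is the normalization
used in~\cite[Section 3]{GT}.}

\smallskip
The $R$-matrix is $R=\Theta^\op R^0$, and $R^\op=\Theta R^0$, where $R^0$ acts on
$U\otimes V[\mu]$ as $K_\mu\otimes1$. Each finite-dimensional module $(V,\pi_V)$ gives a
central element of $U$, due to~\cite{D,R}:
\begin{equation}\label{center}
  C_V=(\id\otimes\tr_V)(\id\otimes\pi_V)\left(R^\op R\,(1\otimes K_{2\rho})\right).
\end{equation}


\subsection{Sevostyanov triples}
\

We encode an orientation of $\Dyn(\g)$ by the skew-symmetric matrix $\epsilon$ with
$\epsilon_{ij}=1$ for each arrow $i\to j$, and $\epsilon_{ij}=0$ if $\{i,j\}$ is not an edge.

\begin{Def}
A \textbf{Sevostyanov triple} $(\epsilon,\n,c)$ consists of an orientation $\epsilon$,
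a vector $c\in(\sk^\times)^n$, and an integer $n\times n$ matrix $\n$ for which the weights
$\nu_i=\sum_k\n_{ik}\omega_k$ satisfy
\begin{equation}\label{triple}
  (\nu_i,\alpha_j)-(\nu_j,\alpha_i)=\epsilon_{ij}b_{ij}\qquad(i,j\in I).
\end{equation}
\end{Def}

Fix two such triples $(\epsilon^\pm,\n^\pm,c^\pm)$, and put $e_i=E_iK_{\nu^+_i}$,
$f_i=K_{-\nu^-_i}F_i$. By~\cite{S1}, the subalgebra generated by the $e_i$ has a character
$\chi^+$ with $\chi^+(e_i)=c^+_i$, and the one generated by the $f_i$ has a character
$\chi^-$ with $\chi^-(f_i)=c^-_i$.


\subsection{Hamiltonians}
\

The algebra of difference operators $\CalD=\CalD_v(H^\ad)$ has the $\sk$-basis
$e^\gamma T_\mu$ $(\gamma\in Q,\ \mu\in P)$, with
\begin{equation*}
  e^\gamma e^{\gamma'}=e^{\gamma+\gamma'},\qquad T_\lambda T_\mu=T_{\lambda+\mu},\qquad
  T_\mu e^\gamma=v^{(\mu,\gamma)}e^\gamma T_\mu.
\end{equation*}
It is $Q$-graded by $\deg(e^\gamma T_\mu)=\gamma$, and its degree zero part $\CalD_0$ is
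commutative.

Define a linear map $\tD\colon U\to\CalD$ by
\begin{equation}\label{radial}
  \tD(\mathbf{f}K_\mu\mathbf{e})=\chi^-(\mathbf{f})\chi^+(\mathbf{e})\,e^{-\gamma}T_\mu,
\end{equation}
where $\mathbf{e}$ is a monomial in the $e_i$ and $\mathbf{f}$ is a monomial in the $f_i$
of weight $-\gamma$. This is well defined by~(U1).

The operator $\tD(Y)$ is the one by which $Y$ acts on Whittaker functions restricted to
the torus, denoted by $\tD_Y$ in~\cite[Sections 2.5, 3.9]{GT}. Indeed, view a Whittaker
function as a functional $\phi$ on $U$ with
$\phi(\mathbf{f}u\mathbf{e})=\chi^-(\mathbf{f})\chi^+(\mathbf{e})\phi(u)$. Then
\begin{equation*}
  \phi(K_\xi\cdot\mathbf{f}K_\mu\mathbf{e})
  =\chi^-(\mathbf{f})\chi^+(\mathbf{e})\,v^{-(\gamma,\xi)}\phi(K_{\xi+\mu}),
\end{equation*}
which is the result of applying~(\ref{radial}) to the function $\xi\mapsto\phi(K_\xi)$.

Conjugation by $e^\rho$ is the automorphism
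$\varrho\colon e^\gamma T_\mu\mapsto v^{-(\rho,\mu)}e^\gamma T_\mu$ of $\CalD$.
Put $\tD_V=\tD(C_V)$ and $\D_V=\varrho(\tD_V)$.

\begin{Def}[\cite{GT}]
The \textbf{modified quantum difference Toda system} $\CT(\epsilon^\pm,\n^\pm,c^\pm)$ is
the subalgebra of $\CalD$ generated by the hamiltonians $\D_V$, where $V$ runs over the
fundamental representations.
\end{Def}


\section{Explicit hamiltonians and classification}\label{section main}

Our goal is the following result.

\begin{Thm}[{\cite[Theorem 3.1]{GT}}]\label{main}
Under algebra automorphisms of $\CalD$, the modified quantum difference Toda systems
fall into at most $3^{n-1}$ classes.
\end{Thm}

Put $\sigma=(\epsilon^+-\epsilon^-)/2$. This matrix is determined by one entry from
$\{-1,0,1\}$ for each edge of $\Dyn(\g)$, so it takes at most $3^{n-1}$ values.
Thus Theorem~\ref{main} is a consequence of a more precise statement:

\begin{Thm}\label{precise}
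Suppose that two pairs of Sevostyanov triples, with hamiltonians $\D_V$ and $\D'_V$, have
the same matrix $\sigma$. Then there is a $\sk$-algebra automorphism of $\CalD$ which fixes
every $T_\mu$ and sends $\D_V$ to $\D'_V$ for every finite-dimensional module $V$.
\end{Thm}

We prove Theorem~\ref{precise} in Section~\ref{end of proof} by combining
Proposition~\ref{formula} with Lemma~\ref{flip}.


\subsection{R-matrix and ordered monomials}
\

Call a total order $\prec$ on $I$ \emph{compatible} with an orientation $\epsilon$ if
$\epsilon_{ij}=-1$ implies $i\prec j$. Such orders exist because $\Dyn(\g)$ has no cycles.
Let $u=(u_i)_{i\in I}$ be elements of an algebra such that $u_iu_j=u_ju_i$ whenever
$b_{ij}=0$. For $\beta\in Q_+$ and a compatible order $i_1\prec\cdots\prec i_n$, put
\begin{equation*}
  u^\beta_\epsilon=u_{i_1}^{m_{i_1}}\cdots u_{i_n}^{m_{i_n}}.
\end{equation*}
Two compatible orders can disagree only on pairs $i,j$ with $b_{ij}=0$, so
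$u^\beta_\epsilon$ does not depend on the choice of order.

Consider the following elements of $\CalD$, of degrees $\alpha_i$ and $-\alpha_i$:
\begin{equation*}
  x_i=c^+_i\,e^{\alpha_i}T_{-\nu^+_i},\qquad y_i=c^-_i\,T_{\nu^-_i}e^{-\alpha_i}.
\end{equation*}
Condition~(\ref{triple}) gives
\begin{equation}\label{xy}
  x_ix_j=v^{-\epsilon^+_{ij}b_{ij}}x_jx_i,\qquad y_iy_j=v^{-\epsilon^-_{ij}b_{ij}}y_jy_i.
\end{equation}
Hence both families satisfy the Serre relations, since
$\sum_r(-1)^r{1-a_{ij}\brack r}_{v_i}v_i^{\pm ra_{ij}}=0$ for $i\ne j$ by the $v$-binomial
theorem, cf.~\cite[Proposition 3.1]{E}. By~(U1), we obtain algebra homomorphisms
\begin{equation*}
  \psi^\pm\colon U^0U^\pm\to\CalD,\qquad
  \psi^+(E_i)=x_i,\quad\psi^-(F_i)=y_i,\quad\psi^\pm(K_\mu)=T_\mu.
\end{equation*}
They compute the map $\tD$:
\begin{equation}\label{radial psi}
  \tD(Y^-Y^+)=\psi^-(Y^-)\,\psi^+(Y^+)\,e^{-\beta}
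  \qquad(Y^-\in U^0U^-,\ Y^+\in U^0U^+_\beta).
\end{equation}
Indeed, by linearity we may take $Y^-=\mathbf{f}K_\lambda$ and $Y^+=K_\mu\mathbf{e}$.
Then~(\ref{radial psi}) is just~(\ref{radial}), as $\psi^+(e_i)=c^+_ie^{\alpha_i}$ and
$\psi^-(f_i)=c^-_ie^{-\alpha_i}$.

Each homomorphism $\psi^\pm$ turns $\Theta_\beta$ into a single monomial. Put
\begin{equation}\label{a}
  a_\beta=\prod_{i\in I}\frac{v_i^{m_i(m_i-1)/2}(v_i-v_i^{-1})^{m_i}}{[m_i]_{v_i}!}.
\end{equation}

\begin{Prop}\label{reduction}
For every $\beta\in Q_+$, we have
\begin{equation*}
  (\psi^+\otimes\id)(\Theta^\op_\beta)=a_\beta\,x^\beta_{\epsilon^+}\otimes F^\beta_{\epsilon^+},
  \qquad
  (\psi^-\otimes\id)(\Theta_\beta)=a_\beta\,y^\beta_{\epsilon^-}\otimes E^\beta_{\epsilon^-}.
\end{equation*}
\end{Prop}

This is a known fact, cf.~\cite[Proposition 0.3]{Be}. The versions
in~\cite[Corollary 5.3]{E},~\cite{S2}, and~\cite[Proposition 3.7]{GT} are derived from
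the product formula of~\cite{KT}. Appendix~\ref{appendix} contains a short proof which
needs only~(U2) and~(U3).


\subsection{Explicit formula in all types}
\

The hamiltonians are best written in terms of the invertible elements
\begin{equation}\label{z}
  z_i=y_ix_ie^{-\alpha_i}=c^+_ic^-_i\,T_{\nu^-_i-\nu^+_i}\,e^{-\alpha_i}.
\end{equation}
By~(\ref{triple}), their commutation relations involve the triples only through $\sigma$:
\begin{equation}\label{z relations}
  z_iz_j=v^{2\sigma_{ij}b_{ij}}z_jz_i,\qquad T_\mu z_i=v^{-(\mu,\alpha_i)}z_iT_\mu.
\end{equation}

\begin{Prop}\label{formula}
Put $s(\beta)=\sum_{i<j}(1-\sigma_{ij})b_{ij}m_im_j$. For every finite-dimensional
module $V$,
\begin{equation}\label{trace formula}
  \tD_V=\sum_{\mu\in P}\sum_{\beta\in Q_+}a_\beta^2\,v^{(2\rho-\beta,\mu)+s(\beta)}\,
  \tr_{V[\mu]}\big(E^\beta_{\epsilon^-}F^\beta_{\epsilon^+}\big)\,
  z_1^{m_1}\cdots z_n^{m_n}\,T_{2\mu-\beta}.
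\end{equation}
\end{Prop}

The sum is finite, since a term vanishes unless $\mu$ and $\mu-\beta$ are weights of $V$.

\begin{proof}
Write $\Theta_\beta=\sum_pu^-_{\beta,p}\otimes u^+_{\beta,p}$. In the product
$R^\op R=\Theta R^0\Theta^\op R^0$, the second tensor factor of $\Theta^\op_\beta$ maps
$V[\mu]$ to $V[\mu-\beta]$, and only the component $\Theta_\beta$ of $\Theta$ maps this
space back to $V[\mu]$. So~(\ref{center}) reads
\begin{equation*}
  C_V=\sum_{\mu,\beta}v^{(2\rho,\mu)}\sum_{p,q}
  \tr_{V[\mu]}\big(u^+_{\beta,p}u^-_{\beta,q}\big)\,
  u^-_{\beta,p}K_{\mu-\beta}\cdot u^+_{\beta,q}K_\mu.
\end{equation*}
Applying~(\ref{radial psi}) and Proposition~\ref{reduction}, we get
\begin{equation*}
  \tD_V=\sum_{\mu,\beta}a_\beta^2\,v^{(2\rho,\mu)}\,
  \tr_{V[\mu]}\big(E^\beta_{\epsilon^-}F^\beta_{\epsilon^+}\big)\,
  y^\beta_{\epsilon^-}T_{\mu-\beta}\,x^\beta_{\epsilon^+}T_\mu e^{-\beta}.
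\end{equation*}
Here $T_\mu e^{-\beta}=v^{-(\beta,\mu)}e^{-\beta}T_\mu$, and
$x^\beta_{\epsilon^+}e^{-\beta}\in\CalD_0$ commutes with $T_{\mu-\beta}$.
It remains to check that
\begin{equation}\label{monomial}
  y^\beta_{\epsilon^-}x^\beta_{\epsilon^+}e^{-\beta}=v^{s(\beta)}z_1^{m_1}\cdots z_n^{m_n}.
\end{equation}
Reordering the factors by~(\ref{xy}), we find
\begin{equation*}
  y^\beta_{\epsilon^-}=v^{\frac12\sum_{i<j}(1+\epsilon^-_{ij})b_{ij}m_im_j}\,
  y_1^{m_1}\cdots y_n^{m_n},\qquad
  x^\beta_{\epsilon^+}=v^{\frac12\sum_{i<j}(1-\epsilon^+_{ij})b_{ij}m_im_j}\,
  x_n^{m_n}\cdots x_1^{m_1},
\end{equation*}
and the two exponents add up to $s(\beta)$. Next, any $M\in\CalD_0$ commutes with
$x_ie^{-\alpha_i}\in\CalD_0$, so $y_iMx_ie^{-\alpha_i}=z_iM$. Removing the outermost pair
$y_i,x_i$ repeatedly by this rule gives
\begin{equation*}
  y_1^{m_1}\cdots y_n^{m_n}\,x_n^{m_n}\cdots x_1^{m_1}\,e^{-\beta}=z_1^{m_1}\cdots z_n^{m_n},
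\end{equation*}
and~(\ref{monomial}) follows.
\end{proof}

\begin{Rem}
Let $V$ be the vector representation for $\g=\mathfrak{sl}_{n+1}$, with weights
$\varpi_1,\ldots,\varpi_{n+1}$. For $\mu=\varpi_i$ and $\beta\ne0$, the trace
in~(\ref{trace formula}) equals $1$ if $\beta=\varpi_i-\varpi_j$ with $i<j$ and
$\sigma_{k,k+1}=1$ for $i\leq k\leq j-2$, and equals $0$ otherwise. With the second sum
taken over these pairs $i<j$, we obtain
\begin{equation*}
  \tD_V=\sum_iv^{n+2-2i}\,T_{2\varpi_i}+
  \sum_{i<j}(v-v^{-1})^{2(j-i)}v^{n+1-2i}\,z_i\cdots z_{j-1}\,T_{\varpi_i+\varpi_j},
\end{equation*}
in agreement with~\cite[(3.4)]{GT}.
\end{Rem}


\subsection{Reversing an edge}
\

The traces in~(\ref{trace formula}) appear to involve both orientations. The key point
is that they involve only the difference.

\begin{Lem}\label{flip}
For fixed $V,\mu,\beta$, the trace
$\tr_{V[\mu]}\big(E^\beta_{\epsilon^-}F^\beta_{\epsilon^+}\big)$ depends only on $\sigma$.
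\end{Lem}

\begin{proof}
If $\sigma_{ij}\ne0$, then $\epsilon^\pm_{ij}=\pm\sigma_{ij}$. So two pairs of orientations
with the same $\sigma$ are connected by moves of the following kind, and their inverses:
choose an edge with $\epsilon^+_{ij}=\epsilon^-_{ij}=-1$ and reverse it in both
orientations. It suffices to consider one move.

As $\Dyn(\g)$ has no cycles, there is a partition $I=A\sqcup B$ with $i\in A$ and $j\in B$
such that $\{i,j\}$ is the only edge between $A$ and $B$. For each of $\epsilon^\pm$, order
$A$ and $B$ compatibly. Listing $A$ before $B$ gives a compatible order on $I$ before the
move, and listing $B$ before $A$ gives one after the move. Thus the move replaces
\begin{equation*}
  E^\beta_{\epsilon^-}F^\beta_{\epsilon^+}=E_AE_BF_AF_B\qquad\text{by}\qquad E_BE_AF_BF_A,
\end{equation*}
where $E_A$ is the product of the $E_k^{m_k}$ $(k\in A)$ in the order chosen for
$\epsilon^-$, $F_A$ is the product of the $F_k^{m_k}$ $(k\in A)$ in the order chosen for
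$\epsilon^+$, and likewise for $B$.

Put $X=E_AF_A$ and $Y=E_BF_B$. Since $[E_k,F_l]=0$ for $k\ne l$, the two products above
equal $XY$ and $YX$. Both $X$ and $Y$ have weight zero, so they preserve $V[\mu]$, and
$\tr_{V[\mu]}(XY)=\tr_{V[\mu]}(YX)$.
\end{proof}


\subsection{Proof of Theorem~\ref{precise}}\label{end of proof}
\

Let $z_i$ and $z'_i$ be the elements~(\ref{z}) for the two pairs of triples. For
$k\in\BZ^n$ and $\mu\in P$, the monomial $z_1^{k_1}\cdots z_n^{k_n}T_\mu$ is a non-zero
multiple of $e^{-\sum_ik_i\alpha_i}T_{\mu+\sum_ik_i(\nu^-_i-\nu^+_i)}$. Hence these monomials
form a basis of $\CalD$, and so do the analogous monomials in the $z'_i$.
By~(\ref{z relations}), the two bases have the same multiplication table. Therefore
\begin{equation*}
  \Phi(z_i)=z'_i,\qquad\Phi(T_\mu)=T_\mu
\end{equation*}
defines a $\sk$-algebra automorphism of $\CalD$. By Lemma~\ref{flip}, the scalar
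coefficients in~(\ref{trace formula}) are the same for the two pairs. So
$\Phi(\tD_V)=\tD'_V$ for every $V$, and $\varrho\circ\Phi\circ\varrho^{-1}$ is the required
automorphism. This proves Theorem~\ref{precise}, and with it Theorem~\ref{main}. \qed

\begin{Rem}
(a) Theorem~\ref{precise} contains the classification for the classical types and $G_2$
given in~\cite[Theorem 3.2]{GT}.

\noindent
(b) If $\epsilon^+=\epsilon^-$ and $\n^+=\n^-$, then $z_i=c^+_ic^-_ie^{-\alpha_i}$.
In this case the hamiltonians themselves are independent of the orientation and of the
matrix $\n^+$. The corresponding independence for the pairing of Whittaker vectors is due
to~\cite{FFJMM}.
\end{Rem}


\appendix

\section{Proof of Proposition~\ref{reduction}}\label{appendix}

Put $G_i^\pm=1\otimes E_i+x_i\otimes K_i^{\pm1}\in\CalD\otimes U$, and consider the equations
\begin{equation}\label{system}
  G_i^-W=WG_i^+\qquad(i\in I)
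\end{equation}
for a series $W=\sum_{\beta\in Q_+}W_\beta$ with $W_\beta\in\CalD\otimes U^-_{-\beta}$ and
$W_0=1\otimes1$. By~(\ref{Theta E}), the series $(\psi^+\otimes\id)(\Theta^\op)$ is a solution.

$\bullet$
The solution is unique. Comparing weights in the second factor, we rewrite~(\ref{system}) as
\begin{equation*}
  [1\otimes E_i,W_\beta]=
  W_{\beta-\alpha_i}(x_i\otimes K_i)-(x_i\otimes K_i^{-1})W_{\beta-\alpha_i},
\end{equation*}
where $W_\gamma=0$ for $\gamma\notin Q_+$. By~(U2), these commutators determine $W_\beta$
for $\beta\ne0$, and uniqueness follows by induction on $\sum_im_i$.

$\bullet$
Put $W^{(i)}=\sum_{m\geq0}a_{m\alpha_i}\,x_i^m\otimes F_i^m$. Then
$G_i^-W^{(i)}=W^{(i)}G_i^+$. Indeed, term by term this says that
\begin{equation*}
  a_{m\alpha_i}[E_i,F_i^m]=a_{(m-1)\alpha_i}\big(F_i^{m-1}K_i-K_i^{-1}F_i^{m-1}\big)
  \qquad(m\geq1),
\end{equation*}
which follows from~(\ref{a}) and the usual rank one identity
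\begin{equation*}
  [E_i,F_i^m]=\frac{v_i^{1-m}[m]_{v_i}}{v_i-v_i^{-1}}
  \big(F_i^{m-1}K_i-K_i^{-1}F_i^{m-1}\big).
\end{equation*}

$\bullet$
Choose an order $i_1\prec\cdots\prec i_n$ compatible with $\epsilon^+$, so that
$x_ix_j=v^{b_{ij}}x_jx_i$ for $i\prec j$ by~(\ref{xy}). We also have
$K_iF_j=v^{-b_{ij}}F_jK_i$ and $[E_i,F_j]=0$ for $j\ne i$. Hence $x_j\otimes F_j$, and with
it $W^{(j)}$, commutes with $G_i^-$ if $j\prec i$ and with $G_i^+$ if $i\prec j$.
Now move $G_i^-$ from left to right through the product
\begin{equation*}
  W^{(i_1)}\cdots W^{(i_n)}=
  \sum_{\beta\in Q_+}a_\beta\,x^\beta_{\epsilon^+}\otimes F^\beta_{\epsilon^+}.
\end{equation*}
It passes the factors preceding $W^{(i)}$, becomes $G_i^+$ on passing $W^{(i)}$, and then
passes the remaining factors. So this product solves~(\ref{system}), and uniqueness gives
the first formula of Proposition~\ref{reduction}.

\medskip
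For the second formula, let $\iota$ be the algebra involution of $U$ which exchanges $E_i$
with $F_i$ and $K_\mu$ with $K_{-\mu}$. By~(\ref{Theta F}), the series
$(\psi^-\otimes\iota)(\Theta)$ solves~(\ref{system}) with $y_i$ in place of $x_i$. The
argument above used only the relations~(\ref{xy}), so this series equals
$\sum_\beta a_\beta\,y^\beta_{\epsilon^-}\otimes F^\beta_{\epsilon^-}$.
It remains to apply $\id\otimes\iota$. \qed


\begin{thebibliography}{FFJMM}

\bibitem[Be]{Be}
A.~Berenstein,
{\em Group-like elements in quantum groups and Feigin's conjecture},
arXiv:q-alg/9605016.

\bibitem[B]{B}
N.~Bourbaki,
{\em Lie groups and Lie algebras, Chapters 4--6},
Springer, Berlin (2002).

\bibitem[D]{D}
V.~Drinfeld,
{\em On almost cocommutative Hopf algebras},
Leningrad Math.\ J.\ {\bf 1} (1990), 321--342.

\bibitem[E]{E}
P.~Etingof,
{\em Whittaker functions on quantum groups and $q$-deformed Toda operators},
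Amer.\ Math.\ Soc.\ Transl.\ Ser.~2 {\bf 194} (1999), 9--25; arXiv:math/9901053.

\bibitem[FFJMM]{FFJMM}
B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin,
{\em Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian},
Lett.\ Math.\ Phys.\ {\bf 88} (2009), 39--77; arXiv:0812.2306.

\bibitem[FT]{FT}
M.~Finkelberg, A.~Tsymbaliuk,
{\em Multiplicative slices, relativistic Toda and shifted quantum affine algebras},
Progr.\ Math.\ {\bf 330} (2019), 133--304.

\bibitem[FM]{FM}
V.~Fock, A.~Marshakov,
{\em Loop groups, clusters, dimers and integrable systems},
arXiv:1401.1606.

\bibitem[GT]{GT}
R.~Gonin, A.~Tsymbaliuk,
{\em On Sevostyanov's construction of quantum difference Toda lattices},
Int.\ Math.\ Res.\ Not.\ (2021), no.~12, 8885--8945; arXiv:1804.01063.
We follow the numbering of the arXiv version.

\bibitem[HKKR]{HKKR}
T.~Hoffmann, J.~Kellendonk, N.~Kutz, N.~Reshetikhin,
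{\em Factorization dynamics and Coxeter-Toda lattices},
Comm.\ Math.\ Phys.\ {\bf 212} (2000), 297--321; arXiv:solv-int/9906013.

\bibitem[KT]{KT}
S.~Khoroshkin, V.~Tolstoy,
{\em Universal $R$-matrix for quantized (super)algebras},
Comm.\ Math.\ Phys.\ {\bf 141} (1991), 599--617.

\bibitem[Lu]{Lu}
C.~Lunsford,
{\em Lax matrices \& clusters for type A \& C $q$-deformed open Toda chain},
arXiv:2308.11536.

\bibitem[L]{L}
G.~Lusztig,
{\em Introduction to quantum groups},
Progr.\ Math.\ {\bf 110}, Birkh\"auser, Boston (1993).

\bibitem[R]{R}
N.~Reshetikhin,
{\em Quasitriangular Hopf algebras and invariants of links},
Leningrad Math.\ J.\ {\bf 1} (1990), 491--513.

\bibitem[S1]{S1}
A.~Sevostyanov,
{\em Regular nilpotent elements and quantum groups},
Comm.\ Math.\ Phys.\ {\bf 204} (1999), 1--16.

\bibitem[S2]{S2}
A.~Sevostyanov,
{\em Quantum deformation of Whittaker modules and the Toda lattice},
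Duke Math.\ J.\ {\bf 105} (2000), 211--238; arXiv:math/9905128.

\end{thebibliography}

\end{document}
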